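\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\gs}{\mathfrak{g}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A necessary and sufficient condition for the topological\\[3pt]
recursion to survive the merging of branch-points}

\bigskip
{\bf Abstract}
\end{center}
Prats Ferrer showed that the topological expansion of the Cauchy matrix model remains meaningful when two branch-points merge at the hard edge. Several sufficient conditions for the topological recursion to have a limit in a family of spectral curves have been found since. We prove a condition that is necessary and sufficient. It covers all degenerations at finite $y$, with any number of pinched cycles, and all collisions at a logarithmic hard wall that pinch no cycle. In the first case each collapsing piece of the curve must tend to a smooth branch or to an ordinary node. In the second we must have $x=f(xy)\,\xi^{\pm1}$, with $f$ a polynomial and $\xi$ a local coordinate. The correlators of genus zero and one decide the question for all genera, and when the limit exists it is given by the recursion on the limit curve.

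\tableofcontents

\section{Introduction}

The topological recursion of Eynard and Orantin \cite{EO} builds the large $N$ expansion of a matrix model from its spectral curve, by taking residues at the branch-points. The same formulas govern many problems of enumerative geometry. In nearly every application the curve comes in a family, and on special members of the family branch-points merge. One then needs to know whether the expansion still makes sense.

Prats Ferrer \cite{PF} met this question in the Cauchy matrix model, where two branch-points merge at the hard edge without pinching a cycle, and he derived a recursion with a new vertex for the merged point. The recursion was extended to branch-points of any order in \cite{BHLMR,BE}. That it commutes with certain limits was shown in \cite{BE,Mil,CCGG}. Borot, Bouchard, Chidambaram, Kramer and Shadrin \cite{BBCKS} asked in general when the recursion commutes with limits. They gave sufficient conditions, examples of failure, and an equivalence for one explicit family of deformations of the curves $x^{r-s}y^r=1$. Further convergent families appear in \cite{ABDKS}. As for singular limits, the leading divergence near a cusp of given scaling form is described in \cite{EO}, and nodes have been studied in connection with the conifold gap \cite{Br,FCCZ,CCFZ}.

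To our knowledge no general necessary condition was available. The absence of pinched cycles is neither necessary nor sufficient. A degeneration can involve many scales and many cancellations, and no fixed finite set of correlators detects every divergence (section \ref{sec:ex}).

The main result of this work, Theorem \ref{thm:main}, gives the exact condition. We cut the curve into connected \emph{clusters} around the points where something collides. The correlators have a limit if and only if each cluster satisfies
\[
\begin{array}{ll}
\text{where $y$ is finite:}&\text{it tends to a smooth branch or to an ordinary node;}\\[3pt]
\text{at a hard wall $x=0$:}& x=f(xy)\,\xi^{\pm1},\ \text{with $f$ a polynomial and }\dd\xi\neq0 .
\end{array}
\]
At the wall we assume that $y\,\dd x$ has at most simple poles and that no cycle is pinched, as in \cite{PF}.

Sufficiency is close to known results, and we prove it with the global recursion of \cite{BE}. The change of variable $x\to x/f(xy)$ is the symplectic duality of \cite{BDKS}. The new part is necessity, which rests on two observations. First, the correlators are Taylor coefficients with respect to the potentials. If each of them is bounded, the maximum principle gives these Taylor series a radius of convergence that does not shrink, so the family extends to a full polydisc of potentials. Second, the genus one free energy has a logarithmic singularity wherever a cycle is pinched, and its coefficient is a sum of nonnegative terms. So no new degeneration occurs in the polydisc, and our degeneration is forced to look like a generic one. Genus one plays a similar role for caustics of Frobenius manifolds \cite{He,Mil}.

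The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:fam} defines the families and the recursion, states the theorem and gives examples.
\item Section \ref{sec:loop} recalls the loop equations and constructs the polydisc of potentials.
\item Section \ref{sec:suff} proves that the condition is sufficient.
\item Section \ref{sec:F1} computes the singularities of the genus one free energy.
\item Section \ref{sec:nec} proves that the condition is necessary.
\item Appendix \ref{app:deg} collects classical facts on degenerating curves, and appendix \ref{app:res} contains the residue computations.
\end{itemize}

\section{Families of spectral curves}\label{sec:fam}

\subsection{Definitions}

Fix a finite set of points $w\in\C$, called \emph{walls}. For $t$ in a small disc consider
\begin{equation}
P_t(x,y)=y^d+p_1(x,t)\,y^{d-1}+\dots+p_d(x,t).
\end{equation}
Each $p_k$ is a polynomial in $x$ and the $(x-w)^{-1}$, with coefficients holomorphic in $t$, and has a pole of order at most $k$ at each wall. Thus $\w=y\,\dd x$ has at most simple poles at finite $x$, and
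\[
\eta=(x-w)\,y
\]
is finite near the wall $w$. We assume that $P_0$ has no repeated factor and that $P_t$ is irreducible for $t\ne0$. Let $\Sigma_t$ be the compact Riemann surface of $P_t$, and $\gs$ its genus. We shrink the disc, and replace $t$ by a root of $t$, whenever convenient.

Call \emph{critical} the walls, the zeros of the discriminant of $P_0$, and $\infty$. Choose small disjoint discs $D_c$ around the critical values $c$, and let $K$ be their complement. Over a neighborhood of $K$ the $d$ sheets are distinct and holomorphic in $t$.

For $t\neq0$ and $c\ne\infty$, a connected component $U$ of $x^{-1}(D_c)\subset\Sigma_t$ is called a \emph{cluster}. It is a \emph{wall cluster} if $y$ has a pole on it, and is \emph{ordinary} otherwise. The sheets of an ordinary cluster are the roots of a factor $P_U$ of $P_t$ that is holomorphic over $D_c$. Since $U$ is connected, at $t=0$ the curve $P_U=0$ has a single point over $c$. Its germ there is the \emph{limit germ} of $U$. We put no restriction on this germ or on the topology of $U$.

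We assume the following for $t\neq0$.
\begin{itemize}
\item[(H1)] Over $D_\infty$ the map $x$ ramifies only at its poles. Every other ramification point is an \emph{edge} of one of two kinds. A \emph{soft edge} is a simple zero of $\dd x$ where $y$ is finite and $\dd y\ne0$. A \emph{hard edge} is a point of a wall cluster where $x-w$ vanishes to order $\rho\ge2$ and $\dd\eta\neq0$. In a wall cluster no soft edge lies over the wall.
\item[(H2)] Every wall cluster is a disc.
\item[(H3)] The span of the $\A$-cycles of $\Sigma_t$ is invariant under the monodromy around $t=0$.
\end{itemize}
Condition (H3) just says that the Bergman kernel $B$, normalized on the $\A$-cycles, is single valued in $t$.

A wall cluster of degree $r$ has a canonical coordinate. Attach to it the exterior of a circle in the plane of $\zeta=(x-w)^{1/r}$. The result is a sphere, on which $x-w$ is a monic polynomial in a coordinate $z=\zeta+O(1/\zeta)$. The coefficients of this polynomial are holomorphic for $t\neq0$ and bounded, because its critical values are bounded. So they are holomorphic at $t=0$, where $x-w=z^r$. By Cauchy's formula $\eta$ is holomorphic in $(z,t)$ too.

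\subsection{The recursion}

Put $\w_{0,1}=\w$ and $\w_{0,2}=B$. For a set $Z$ of points in one fibre of $x$ and a list $J$ of $n$ further points, let
\begin{equation}
\W_g(Z;J)=\sum\ \prod_L\w_{g_L,\,|L|+|J_L|}(L,J_L).
\end{equation}
The sum runs over partitions of $Z$ into blocks $L$, decompositions $J=\bigsqcup J_L$, and genera with $\sum_L(g_L+|L|-1)=g$. Let $\W'_g$ be the same sum without the terms that contain $\w_{0,1}$. Suppose that $x$ maps an open set $U$ properly onto a disc, and let $U_z$ be the set of the other points of $U$ in the fibre of $z$. Define
\begin{equation}
\R^U_g(z;J)=\sum_{\emptyset\ne Z\subset U_z}\frac{(-1)^{|Z|+1}\,\W'_g(\{z\}\cup Z;J)}{\prod_{z'\in Z}\big(\w(z)-\w(z')\big)} .
\end{equation}
The correlators are defined, for $2g-1+n>0$, by
\begin{equation}\label{eq:TR}
\w_{g,n+1}(z_0,J)=\sum_a\Res_{z=a}\Big(\int_a^zB(z_0,\cdot)\Big)\,\R^{U_a}_g(z;J).
\end{equation}
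Here $a$ runs over the ramification points at finite $x$, and $U_a$ is a small disc around $a$. This is the recursion of \cite{BHLMR,BE}. For orders two and three it is, up to $y\to-y$, that of \cite{PF}.

\subsection{The main theorem}

We regard $\w_{g,n}/\prod\dd x_i$ as a function of $t$ and of noncritical values $x_i$, on each choice of sheets. Boundedness and holomorphy in $t$ are meant locally uniformly in the $x_i$.

\begin{definition}
An ordinary cluster is \emph{regular} if its limit germ is smooth or is an ordinary node. A wall cluster is \emph{regular} if near $(z,t)=(0,0)$
\begin{equation}\label{eq:reg}
x-w=f_t(\eta)\,\xi_t(z)^{\pm1},
\end{equation}
where $f_t$ is a monic polynomial, $f_t$ and $\xi_t$ are holomorphic in $t$, and $\xi_t$ is a holomorphic function of $z$ with $\xi_0'(0)\neq0$. The value $\xi_0(0)$ is arbitrary.
\end{definition}

\begin{theorem}\label{thm:main}
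Under {\rm(H1)--(H3)} the following are equivalent.
\begin{itemize}
\item[(a)] Every $\w_{g,n}$ extends holomorphically to $t=0$.
\item[(b)] Every $\w_{0,n}$ and every $\w_{1,n}$ is bounded as $t\to0$.
\item[(c)] Every cluster is regular.
\end{itemize}
When they hold, the limit is given by \eqref{eq:TR} on the normalization of $P_0=0$, with the limit of $B$.
\end{theorem}

Clearly (a) implies (b). Section \ref{sec:suff} proves that (c) implies (a) and identifies the limit. Section \ref{sec:nec} proves that (b) implies (c).

\subsection{Examples}\label{sec:ex}

\paragraph{Hard walls.}
If $\eta$ is a local coordinate in the limit, the cluster is regular: $x-w$ is a polynomial in $\eta$ times a unit, and we take for $\xi$ one linear factor times that unit. This is the behavior $y\sim x^{-2/3}$ of the Cauchy model. The family $x=(z-t)^2(z+t)$, $\eta=z^2-t^2$, in which a soft edge meets a hard edge, is regular too. The family $x=(z-t)^4(z+t)$, $\eta=z^2-t^2$ is not, because the orders of $x$ at the two zeros of $\eta$ differ by three. Its correlators therefore diverge, although no cycle is pinched and the limit $x=z^5$, $y=z^{-3}$ is admissible in the sense of \cite{BBCCN}.

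In general, if $x-w$ and $\eta-\eta(0)$ vanish to orders $r$ and $s$ in the limit, then \eqref{eq:reg} forces $r\equiv0$ or $\pm1$ modulo $s$, whatever the approximating family.

\paragraph{Genus zero is not enough.}
Take $y^2=x^2(x^2+t)$, which tends to a tacnode. Write $x=c+u+\epsilon/u$. A one-cut curve with $y=V'(x)+O(x^{-2})$ is determined by the vanishing of the coefficients of $u^0$ and $u^{-1}$ in $V'(x)$. After dividing the second equation by $\epsilon$ we get
\[
V'(c)+\epsilon V'''(c)+O(\epsilon^2)=0,\qquad V''(c)+O(\epsilon)=0 .
\]
The Jacobian in $(c,\epsilon)$ is invertible at $V'=x^2$, $c=\epsilon=0$. So $y$ is holomorphic in $V$ there. Its derivatives in $V$ give the Taylor coefficients of the $\w_{0,n}$ at infinity, hence no $\w_{0,n}$ has a pole at $t=0$. By the theorem some genus one correlator diverges.

\paragraph{No finite test is enough.}
The family $y^2=(x-t)^2(x^2-t^m)$, $m>2$, also tends to a tacnode. Rescaling $x=tX$ turns $\w$ into $t^3(X-1)\sqrt{X^2-\epsilon}\,\dd X$, with $\epsilon=t^{m-2}$. As $\epsilon\to0$ this is a regular family with unramified limit, so its correlators are $O(\epsilon)$, uniformly near $X=\infty$. Hence $\w_{g,n}=O(t^{m-2-3(2g-2+n)})$. Any given finite set of correlators is bounded when $m$ is large.

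\section{Loop equations and variations of the spectral curve}\label{sec:loop}

\subsection{The loop equations}

We use the following known properties of \eqref{eq:TR} for curves with soft and hard edges \cite{EO,BE,BBCCN,BBCKS}. They involve only $B$ and the germs of $x$ and $y$ at the edges. For $2g-1+n>0$ the correlators are symmetric, have poles only at the edges, have no residues, and satisfy
\begin{equation}\label{eq:proj}
\w_{g,n+1}(z_0,J)=\sum_a\Res_{z=a}\Big(\int_a^zB(z_0,\cdot)\Big)\,\w_{g,n+1}(z,J).
\end{equation}
Let $\E^{U,i}_g(x;J)$ be the sum of $\W_g(Z;J)$ over the subsets $Z$ of size $i$ of the fibre of $x$ in $U$, with $J$ outside $U$ and $(g,J)\ne(0,\emptyset)$. The loop equations say that
\begin{equation}\label{eq:loop}
\E^{U_a,i}_g=O(\dd x^i)\ \text{ at a soft edge},\qquad
\E^{U_a,i}_g=O\Big(\frac{\dd x^i}{(x-w)^{i-1}}\Big)\ \text{ at a hard edge}.
\end{equation}

If all edges are soft, $\E^{U,i}_g$ is holomorphic for any $U$, away from the poles of $y$. To see this near a fibre, give each point of the fibre its own variable $x$. The resulting sum can only have poles where one variable meets a branch value, and the loop equations at that edge remove them. Then restrict to the diagonal.

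If $U$ has degree $r$, expanding the factors $\w_{0,1}$ gives the identity
\begin{equation}\label{eq:master}
\sum_{i=1}^r(-1)^i\w(z)^{r-i}\E^{U,i}_g=\Upsilon(z)\big(\R^U_g(z;J)-\w_{g,n+1}(z,J)\big),\qquad
\Upsilon(z)=\prod_{z'\in U_z}\big(\w(z)-\w(z')\big).
\end{equation}

\subsection{Variations with respect to the potentials}

At each pole $\infty_i$ of $x$ let $z_i$ be the local coordinate given by a root of $1/x$. Number the finitely many operators
\[
\varphi\mapsto\Res_{\infty_i}z_i^{-k}\varphi,\qquad 1\le k\le2\gs+5,
\]
as $\J_1,\J_2,\dots$, and put $\Omega_j(z)=\J_jB(z,\cdot)$. In a matrix model these describe the derivatives with respect to the coefficients of the potentials. The next lemma is the usual Whitham deformation \cite{Kr} and variational formula \cite{EO}. We include a proof because of the hard edges.

\begin{lemma}\label{lem:flow}
For $t\ne0$ the curve has a canonical deformation with small parameters $\tau=(\tau_j)$, holomorphic in $(t,\tau)$. In it only the soft edges move, the residues of $\w$ are constant, and at fixed $x$
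\begin{equation}\label{eq:var}
\partial_j\w=\Omega_j,\qquad\partial_j\w_{g,n}=\J_j\w_{g,n+1},\qquad\text{where }\partial_j=\partial/\partial\tau_j .
\end{equation}
\end{lemma}

\begin{proof}
Let the values $x_a$ of $x$ at the soft edges vary, and keep the other ramification fixed. On the resulting covering take the differential with the $\A$-periods of $\w$ and the principal parts of $\w+\sum\tau_j\Omega_j$, written in roots of $x-w$ or $1/x$. Near a soft edge write it as $h_a(\zeta)\dd\zeta$, with $\zeta^2=x-x_a$. We must solve $h_a(0)=0$ for all $a$.

At the initial point, the derivative of this differential in $x_b$ at fixed $x$ has no pole, because $h_b(0)=0$. It has no $\A$-periods, so it vanishes. This gives $\partial h_a(0)/\partial x_b=\delta_{ab}\,(\dd y/\dd\zeta)(a)$, an invertible matrix, and the implicit function theorem applies. Along the solution $\partial_j\w$ has the poles and $\A$-periods of $\Omega_j$, so the two are equal.

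Let $\Delta_{g,n}=\partial_j\w_{g,n}-\J_j\w_{g,n+1}$, and assume that $\Delta$ vanishes for smaller $2g-2+n$. Differentiate the loop equations at fixed $x$, and subtract $\J_j$ applied to the loop equations with one more point in $J$. The result obeys \eqref{eq:loop}, since the walls do not move. By the Leibniz rule it consists of $\Delta_{g,n}$ times factors $\w$, and the combination \eqref{eq:master} gives $-\Upsilon\Delta_{g,n}$.

At a soft edge this is $O(\dd x^2)$, while $\Upsilon\asymp\zeta\,\dd x$. At a hard edge, with $\zeta^\rho=x-w$, it is $O(\dd\zeta^\rho)$, while $\Upsilon\asymp\dd\zeta^{\rho-1}$. So $\Delta_{g,n}$ has no pole at the edges. It has no other poles and no $\A$-periods, hence it vanishes.
\end{proof}

\subsection{A uniform domain for the potentials}\label{sec:T}

The domain of $\tau$ in Lemma \ref{lem:flow} may shrink as $t\to0$. In this subsection we assume (b).

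\begin{proposition}\label{prop:T}
There is a polydisc $T$ around $(t,\tau)=(0,0)$ to which $y$, $B$ and $\w_{1,1}$, on the sheets over a neighborhood of $K$, extend holomorphically.
\end{proposition}

\begin{proof}
By \eqref{eq:var}, their Taylor coefficients in $\tau$ are integrals of the $\w_{0,n}$ and $\w_{1,n}$ over circles around $\infty$. By (b), and by (A2) in appendix \ref{app:deg} for $B$ itself, each coefficient is holomorphic on a fixed disc $|t|\le\varrho$. The circle $|t|=\varrho$ is compact, so on it the coefficient of $\tau^\alpha$ is bounded by $C^{1+|\alpha|}$. By the maximum principle the same bound holds for $|t|\le\varrho$. So the series converge for $|t|<\varrho$, $|\tau_j|<1/C$.
\end{proof}

We shrink $T$ so that the sheets over $K$ stay distinct. Their symmetric functions are rational in $x$, with poles of bounded order at the walls and at $\infty$, on an open part of $T$ and hence on all of it. We obtain a holomorphic family of curves $P_{t,\tau}$ over $T$, and in the same way holomorphic factors $P_U$.

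Outside a proper analytic subset containing $\{t=0\}$, the normalizations form a smooth family with the same clusters and the same kinds of edges as before. Call this connected open set $G$. Formulas \eqref{eq:var} hold on $G$ by analytic continuation. The span of the $\A$-cycles consists of the cycles on which $B$ has zero period. As $B$ is single valued, this span is invariant under the monodromy of $G$.

The coordinate $z$ of a wall cluster is defined on $G$. As before, $x$, $\eta$ and the $\Omega_j$ are then holomorphic in $(z,t,\tau)$ over all of $T$.

By an \emph{arc} we mean a holomorphic map $\sigma\mapsto(t,\tau)\in T$ that lies in $G$ for $\sigma\neq0$, or the original family $\tau=0$. Facts (A1) and (A2) of appendix \ref{app:deg} apply to every arc.

\begin{lemma}\label{lem:span}
On the normalization of the limit curve of an arc, take $q\le3$ distinct points $z_1,\dots,z_q$ with finite $x$. Then the vectors $(\Omega_j(z_1),\dots,\Omega_j(z_q))$ span $\C^q$.
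\end{lemma}

\begin{proof}
A linear relation gives a differential $\sum c_iB(z_i,\cdot)$ that vanishes to order at least $2\gs+5$ at every pole of $x$. On a component that contains a point $z_i$ with $c_i\ne0$, this differential is nonzero and has at most six poles. So it has at most $2\gs+4$ zeros there. But that component contains a pole of $x$.
\end{proof}

\section{The limit of the recursion at regular clusters}\label{sec:suff}

\subsection{A contour formula}

\begin{lemma}\label{lem:contour}
Suppose that all edges are soft and that $x$ maps $U$ properly onto a disc. Suppose that $y(z)-y(z')$ does not vanish at any pair of distinct points of $U$ in the same fibre, and that the fibres in $U$ containing a pole of $y$ are unramified. If $B(z_0,\cdot)$ has a single valued primitive $\Phi$ on $U$, then for $z_0$ and $J$ outside $U$ the edges of $U$ contribute to \eqref{eq:TR} the amount
\begin{equation}\label{eq:contour}
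\frac1{2\pi i}\oint_{\partial U}\Phi(z)\,\R^U_g(z;J).
\end{equation}
\end{lemma}

\begin{proof}
Away from the fibres containing poles of $y$, the left side of \eqref{eq:master} is $O(\dd x^r)$, and $\Upsilon/\dd x^{r-1}$ vanishes exactly to the order of $\dd x$. So $\R^U_g-\w_{g,n+1}$ is holomorphic there. On the remaining fibres both terms are holomorphic, because no denominator of $\R^U_g$ vanishes. Now apply \eqref{eq:proj}.
\end{proof}

\subsection{Proof that (c) implies (a)}

\paragraph{Ordinary clusters.}
If the limit germ is smooth, $U$ is an embedded disc. If it is a node, the Morse lemma gives coordinates $u,v$ on the plane in which $U=\{uv=\epsilon(t)\}$, and $\epsilon(t)\ne0$ for $t\ne0$ since $U$ is connected. The core of this annulus is a vanishing cycle, so $B(z_0,\cdot)$ has no period on it by (A2). We can take $\Phi=\Phi_+(u)+\Phi_-(v)$ with $\Phi_\pm(0)=0$, and $\Phi_\pm$ are given by Cauchy integrals over the two boundary circles. In both cases Lemma \ref{lem:contour} applies, and $\Phi|_{\partial U}$ is holomorphic at $t=0$.

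\paragraph{Wall clusters.}
We unfold the hard edges, changing $x$ and $\eta$ inside the cluster only and keeping $\Sigma_t$ and $B$. Put $w=0$. If $\xi_0(0)\ne0$ we may take the exponent in \eqref{eq:reg} to be $+1$. If $\xi_0(0)=0$ we translate $z$ so that $\xi_t(0)=0$. Now replace
\[
\eta\to\eta+\lambda_1z,\qquad \xi\to\xi\,e^{\lambda_2z},\qquad f\to f+\lambda_3 .
\]
When the exponent is $-1$, the value $\eta(0)$ is a root of $f$. We then keep this linear factor and add $\lambda_3$ to the cofactor.

For generic $\lambda$, the polynomial $f$ has simple roots $m$, and each $\eta-m$ has simple zeros. When the exponent is $+1$, a zero of $\xi$ is not a zero of $f(\eta)$. So all points over the wall are unramified. The zeros of $\dd x$ are simple by Sard's theorem, since $\lambda_2$ adds a constant to $(\log x)'$.

Where $f(\eta)\neq0$, the coordinate $\xi$ is a holomorphic function of $(x,\eta)$. Off the wall $f(\eta)$ can vanish only at $z=0$, when the exponent is $-1$, and $\dd\eta\ne0$ there. So off the wall $(x,\eta)$ is an embedding, and all edges are soft. Two wall points with different values of $\eta$ give a pole of $y(z)-y(z')$. Two wall points with the same value $m$ have different slopes $\dd x/\dd\eta=f'(m)\xi^{\pm1}$, so $y(z)-y(z')\ne0$. Thus Lemma \ref{lem:contour} applies for generic $\lambda$.

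\paragraph{Holomorphy.}
For $t\ne0$ and generic $\lambda$, each correlator is the sum of the integrals \eqref{eq:contour} over all clusters. The integrands involve only $B$, lower correlators, and denominators that do not vanish on $\partial U$ at $(t,\lambda)=(0,0)$. The discs $D_c$ can be taken as small as we like. By induction on $2g-2+n$, using nested contours, the correlators extend holomorphically to a neighborhood of $(t,\lambda)=(0,0)$.

Fix $t\ne0$ and apply Lemma \ref{lem:contour} instead to small discs around the edges of $\Sigma_t$. As $\lambda\to0$ the integrals tend, by the same induction, to the residues \eqref{eq:TR}. So at $\lambda=0$ our holomorphic functions are the correlators of the original family. This proves (a).

\paragraph{The limit.}
At $t=0$, for a smooth germ or a wall cluster, \eqref{eq:contour} is the residue at the center of the disc, as in \eqref{eq:TR}. For a node we must compare \eqref{eq:contour} with the same integral over the two branches taken separately. Replace $x$ by $x+\lambda_4u+\lambda_5v$, and perturb the other clusters so that all edges are soft. For generic parameters both branches are unramified at the node. The proof of Lemma \ref{lem:contour}, applied to the correlators of the normalization, shows that $\R^U_g-\w_{g,n+1}$ is holomorphic except for simple poles at the two preimages of the node. There $\Phi$ vanishes. So both contour formulas produce the correlators of the normalization. Both are holomorphic in the parameters, so they also agree without the perturbation. \qed

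\section{The genus one free energy}\label{sec:F1}

From now on we assume (b) and work on $T$. At a soft edge $a$ put $\zeta^2=x-x_a$. At a hard edge $b$ of order $\rho$ put $\zeta^\rho=x-w$. In any coordinate $z$ define $S(z)$ by
\[
B(z,z')=\Big(\frac1{(z-z')^2}+\frac{S(z)}6+O(z-z')\Big)\dd z\,\dd z',
\]
and let $S_a$ be its value at $a$ in the coordinate $\zeta$. Define one-forms on $G$, and near the punctured $t$-axis, by
\begin{equation}
\theta_a=\dd\log\frac{\dd y}{\dd\zeta}(a)-S_a\,\dd x_a,\qquad
\theta_b=(\rho^2-1)\,\dd\log\frac{\dd\eta}{\dd\zeta}(b).
\end{equation}
Let $\theta_U$ be their sum over the edges of a cluster $U$, and $\theta$ the sum over all edges. The form $\sum_aS_a\dd x_a$ is closed, being a multiple of the logarithmic differential of the Bergman tau function \cite{KK}. So $\theta$ is closed. It equals $-24\,\dd\mathcal F^{(1)}$ in the usual normalization \cite{EKK,EO}.

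The following two identities are checked in appendix \ref{app:res}. First, at every edge $e$,
\begin{equation}\label{eq:theta11}
\theta_e(\partial_j)=-24\Res_e\Big(\int^z\Omega_j\Big)\w_{1,1}(z).
\end{equation}
Second, let $\delta$ be a vector field on the parameter space and $z$ any local coordinate. Write a dot for $\delta$ at fixed $z$ and a prime for $\partial_z$. Then at a soft edge
\begin{equation}\label{eq:Theta}
\theta_a(\delta)=\delta\log y'(a)+\Res_a\Theta,\qquad
\Theta=-2\,\frac{\dot x}{x'}\,\big(S-\{x;z\}\big)\dd z+\frac{\dot x'}{x'}\,\dd\log x' .
\end{equation}
Here $\{x;z\}$ is the Schwarzian derivative, and $(S-\{x;z\})\dd z^2$ does not depend on the coordinate. Formula \eqref{eq:Theta} also holds with $(\log(x-w),\eta)$ in place of $(x,y)$.

\subsection{Contribution from a wall cluster}

\begin{proposition}\label{prop:wall}
In a wall cluster write $x-w=\prod_i(z-b_i)^{\rho_i}$ with distinct $b_i$, and put
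\begin{equation}\label{eq:D}
D_U=\prod_{a\ \mathrm{soft}}\eta'(a)\ \prod_i\eta'(b_i)^{\rho_i^2-1}\ \prod_{i<j}(b_i-b_j)^{-2\rho_i\rho_j}.
\end{equation}
Then $\theta_U-\dd\log D_U$ is holomorphic on $T$, and near the origin $D_U$ is a power of $t$ times a unit.
\end{proposition}

\begin{proof}
Use \eqref{eq:Theta} with $(\log(x-w),\eta)$. The integral of $\Theta$ over $\partial U$ is holomorphic on $T$. Besides the soft edges, $\Theta$ has poles at the $b_i$. By appendix \ref{app:res} its residue there is $\delta\gamma_i/\rho_i$, where $\gamma_i=\sum_{j\ne i}\rho_j\log(b_i-b_j)$. Also
\[
\theta_{b_i}=(\rho_i^2-1)\big(\dd\log\eta'(b_i)-\dd\gamma_i/\rho_i\big).
\]
The total coefficient of $\dd\gamma_i$ in $\theta_U$ is therefore $-\rho_i$, which gives the first claim.

Since $U$ is a disc, \eqref{eq:theta11} expresses $\theta_U(\partial_j)$ as an integral over $\partial U$. It is holomorphic on $T$ by Proposition \ref{prop:T}. So all $\partial_j\log D_U$ are holomorphic, and the divisor of the meromorphic function $D_U$ can only have components $t=\mathrm{const}$.
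\end{proof}

Let $\theta^{\rm ord}$ be the sum of $\theta_U$ over the ordinary clusters. By \eqref{eq:theta11} and \eqref{eq:proj}, $\theta(\partial_j)=-24\J_j\w_{1,1}$ is holomorphic on $T$. Since $\theta$ is closed, it is the differential of a holomorphic function plus a form that involves $t$ alone. Subtracting the wall clusters, we get
\begin{equation}\label{eq:ord}
\theta^{\rm ord}=\phi(t)\,\dd t+(\text{a holomorphic form on }T),
\end{equation}
with $\phi$ holomorphic for $t\neq0$.

\subsection{Contribution from pinched cycles}

Take an arc and its stable model $\mathcal C$ from (A1). The nodes $e$ of the central fibre have local equations $uv=\sigma^{k_e}$. They all lie in ordinary clusters, because the other components of the sets $x^{-1}(D_c)$ are discs. On the ordinary clusters $x$ and $y$ are bounded, so they extend holomorphically to $\mathcal C$.

Near an inner component $E$, on which $x$ is constant, write
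\[
x=x_E(\sigma)+\sigma^{a_E}\chi_E,\qquad a_E\ge1,
\]
where $\chi_E$ restricts to a nonconstant meromorphic function on $E$. For $x_E$ one can take the value of $x$ along a section through $E$. On outer components put $a_E=0$ and $\chi_E=x$. Let $g_E$ be the genus of the normalization of $E$ and $n_E$ the number of preimages of nodes on it. Near a smooth point let $z$ be a coordinate along the fibres, and near a node let $z=\log u$.

\begin{proposition}\label{prop:kappa}
The pull-back of $\theta^{\rm ord}$ to the arc has at most a simple pole, with residue
\begin{equation}\label{eq:kappa}
\kappa=\sum_ek_e+\sum_{E\ \mathrm{inner}}a_E\,(2g_E-2+n_E)+\nu,\qquad \nu=\operatorname{ord}_{\sigma=0}\prod_ay'(a).
\end{equation}
The product runs over the soft edges of the ordinary clusters. All the terms are nonnegative.

If there are no inner components, then $\kappa\ge2\sum k_e$. Equality holds if and only if, in the ordinary clusters, $(x,y)$ is an immersion at every smooth point of the central fibre and maps the two branches of every node to smooth transverse branches.
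\end{proposition}

Formula \eqref{eq:kappa} is a local relative of Mumford's relation for the Hodge class, and of the boundary asymptotics of the tau function in \cite{KKZ}.

\begin{proof}
Let $\delta=\sigma\partial_\sigma$. In the ordinary clusters choose disjoint charts around the nodes and around the other zeros of the $\dd\chi_E$. They contain all the soft edges of these clusters for small $\sigma$. By \eqref{eq:Theta}, $\theta^{\rm ord}(\delta)$ is $\delta\log\prod y'(a)$ plus the sum of $\frac1{2\pi i}\oint\Theta$ over the boundary circles of the charts. The first term tends to $\nu$, and $\nu\ge0$ because $y'$ is bounded.

On the part of the fibre near an inner component $E$ and outside the charts, the form
\[
\big(\delta x_E+a_E(x-x_E)\big)\,\big(S-\{x;z\}\big)\,\dd z/x'
\]
is holomorphic. Its integrals over the boundary circles add up to zero. Hence on all the circles we may replace $\Theta$ by
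\[
-2\,\frac{\dot\chi}{\chi'}\big(S-\{\chi;z\}\big)\dd z+\Big(a_E+\frac{\dot\chi'}{\chi'}\Big)\dd\log\chi',\qquad \chi=\chi_E .
\]
By (A2) this is holomorphic at $\sigma=0$. Let $n$ be the order of $\chi'$ on $E$ at the center of the circle.

On a circle around a smooth point, or on the $u$-side of a node, $\dot\chi=O(\sigma)$. The integral tends to $a_En$.

On the $v$-side of a node, $\delta$ at fixed $u$ acts as $k_ev\partial_v+O(\sigma)$. In the limit $S$ is regular in the coordinate $v$, and $\{\chi;v\}=(1-n^2)/(2v^2)+O(1/v)$. So the first term gives $k_e(1-n^2)$ and the second gives $a_En+k_en^2$. The total is $a_En+k_e$.

Finally, the numbers $n$ on an inner component add up to $2g_E-2+n_E$, which is positive by stability. This proves \eqref{eq:kappa}.

Suppose there are no inner components. Then $x'$ does not vanish identically on any component, and $\nu$ is the sum of $\dim\mathcal O_{\mathcal C,p}/(x',y')$ over the points $p$ of the central fibre in ordinary clusters. At a smooth point this dimension is zero exactly when $(x,y)$ is an immersion. At a node, $x'=ux_u-vx_v$ and $y'=uy_u-vy_v$ lie in the ideal $(u,v)$, which has codimension $k_e$. They generate it exactly when $x_uy_v-x_vy_u\ne0$ at the node.
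\end{proof}

\section{Necessity of the condition}\label{sec:nec}

\subsection{Wall clusters}

Put $w=0$. We call \emph{masses} the distinct functions $m(t)$ that occur as values of $\eta$ at the wall points of $U$. They do not depend on $\tau$, since the residue of $\w$ at a wall point of order $\rho$ is $\rho m$. After a base change they are holomorphic. They are distinct for $t\ne0$ and have a common value $m_0$ at $t=0$.

Let $s$ be the order of $\eta-m_0$ at $z=0$, at the origin of $T$. If $s=1$ the cluster is regular, as noted in section \ref{sec:ex}. So assume $s\ge2$. With derivatives at fixed $z$, \eqref{eq:var} reads
\begin{equation}\label{eq:flow}
\Omega_j=\partial_j\eta\ \dd\log x-\partial_j\log x\ \dd\eta .
\end{equation}
By Lemma \ref{lem:span} we can fix $j$ such that $\Omega_j$ does not vanish near $(z,t,\tau)=0$.

\paragraph{Step 1: for $t=0$ and generic $\tau$, the zeros of $\eta-m_0$ are simple.}
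Otherwise, near a generic $\tau$, center the coordinate at a multiple zero. Then $\partial_j\eta=O(z^2)$ and $\eta'=O(z)$. The order of $x$ at this point is locally constant, so $\partial_j\log x$ is regular. By \eqref{eq:flow}, $\Omega_j$ vanishes there, a contradiction.

\paragraph{Step 2: genus zero.}
For each mass, give every zero of $\eta-m$ a label $\rho\ge0$, the order of $x$ at it. This gives
\[
\eta-m=\text{unit}\cdot\prod_{\rho\ge0}p_{m,\rho}(z),\qquad x=\prod_{m,\rho}p_{m,\rho}(z)^\rho .
\]
The coefficients of the monic polynomials $p_{m,\rho}$ are bounded and holomorphic on $G$, hence holomorphic on $T$. At the origin each $p_{m,\rho}$ is a power of $z$. Let $\rho_m$ be a label for which the degree is largest, call this degree $\ell_m$, and put
\[
f(\eta)=\prod_m(\eta-m)^{\rho_m},\qquad \tilde x=\frac x{f(\eta)}=\text{unit}\cdot\prod_m\prod_{\rho\ne\rho_m}p_{m,\rho}^{\,\rho-\rho_m}.
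\]
The masses do not depend on $\tau$, so \eqref{eq:flow} holds with $\tilde x$ in place of $x$. Call $m$ \emph{split} if $\ell_m<s$.

If no mass is split, $\tilde x$ is a unit. At the origin \eqref{eq:flow} gives $\Omega_j(0)=\partial_j\eta(0)\,\dd\log\tilde x(0)$. So $\xi=\tilde x$ has nonzero derivative, and the cluster is regular.

Suppose that $m$ is split and $\ell_m\le s-2$, so that $s\ge3$. At the origin,
\[
\partial_j\eta=O(z^{s-\ell_m}),\qquad (\log\tilde x)'=O(z^{-1}),\qquad \partial_j\log\tilde x=O(z^{-\lfloor s/2\rfloor}),\qquad \eta'=O(z^{s-1}).
\]
The third estimate holds because every factor $p_{m',\rho}$ of $\tilde x$ has degree at most $s/2$. These estimates give $\Omega_j(0)=0$, which is false. So for every split mass
\[
\eta-m=\text{unit}\cdot(z-b_m)\,q_m(z),\qquad \deg q_m=s-1,
\]
with $b_m$ and $q_m$ holomorphic on $T$.

Suppose that two masses $m\ne m'$ are split. The functions $b_m-b_{m'}$ and $q_{m'}(b_m)$ vanish at the origin of $T$. They vanish nowhere for $t\ne0$, because $\eta(b_m)=m\ne m'$. Their zero sets are hypersurfaces, so both functions vanish on all of $\{t=0\}$. There $b_m$ is a double zero of $\eta-m_0$, contrary to Step 1.

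It remains to treat the case of one split mass. Writing $b_*=b_m$, we have
\begin{equation}\label{eq:h}
x=f(\eta)\,\tilde x,\qquad\tilde x=\text{unit}\cdot(z-b_*)^h,\qquad h\ne0 .
\end{equation}

\paragraph{Step 3: genus one.}
We compute $D_U$ for \eqref{eq:h}, writing $\doteq$ for equality up to a unit and a power of $t$. Let the $b_i$ in \eqref{eq:D} now run over all zeros of all the $\eta-m$, including those with label $0$. By Step 1 they are generically simple. Let $a$ run over the zeros of the polynomial $N=(\log x)'\prod_i(z-b_i)$. These are the soft edges and the zeros with label $0$. The added factors cancel, so
\[
D_U=\pm\frac{\prod_{N(a)=0}\eta'(a)}{\prod_i\eta'(b_i)}\ Q(\rho,\rho),\qquad
Q(\rho,\mu)=\prod_i\eta'(b_i)^{\rho_i\mu_i}\prod_{i\ne k}(b_i-b_k)^{-\rho_i\mu_k}.
\]

At a zero $e$ of $\eta'$ we have $(\log x)'(e)=(\log\tilde x)'(e)$, which is a unit divided by $e-b_*$. By the symmetry of resultants,
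\[
\prod_{N(a)=0}\eta'(a)\doteq\prod_{\eta'(e)=0}N(e)\doteq\frac{\prod_i\eta'(b_i)}{\eta'(b_*)} .
\]

The expression $Q$ is multiplicative in each argument and symmetric up to sign. Let $\mu$ be the indicator of the zeros of one $\eta-m$. The product of $b_i-b_k$ over these zeros $b_k\neq b_i$ is, up to a unit, either $\eta'(b_i)$ or a difference of masses, according to whether $b_i$ is one of them. Hence $Q(\rho,\mu)\doteq1$. By \eqref{eq:h} the labels are a combination of such indicators plus $h$ times the indicator of $b_*$. So $Q(\rho,\rho)\doteq\eta'(b_*)^{h^2}$, and
\begin{equation}
D_U\doteq\eta'(b_*)^{\,h^2-1}.
\end{equation}

The function $\eta'(b_*)$ vanishes at the origin, since $s\ge2$. By Step 1 it does not vanish on all of $\{t=0\}$. Proposition \ref{prop:wall} therefore forces $h=\pm1$. Setting $\tau=0$ in \eqref{eq:h} gives \eqref{eq:reg}.

\subsection{Ordinary clusters}

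Mark points on the curves as in (A1). The family over $G$ then has a monodromy representation of $\pi_1(G)$ in the mapping class group of the marked surface.

\paragraph{Step 1: nothing is pinched for $t\neq0$.}
Take a component of codimension one of $T\setminus G$ other than $\{t=0\}$, and an arc transverse to it at a generic point. By \eqref{eq:ord} this arc has $\kappa=0$. By Proposition \ref{prop:kappa} its stable limit has no nodes. So its monodromy has finite order, and is trivial by (A1). Hence the representation factors through $\pi_1(T\setminus\{t=0\})=\mathbb Z$.

\paragraph{Step 2: the generic degeneration is nodal.}
Choose a generic $\tau^*$. Then $t\mapsto(t,\tau^*)$ is an arc, and the curves $P_U(x,y;0,\tau)=0$ are equisingular for $\tau$ near $\tau^*$. Parametrize the branches through a singular point holomorphically in $\tau$, with that point at $z=0$. On each branch \eqref{eq:var} gives
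\[
\Omega_j=\partial_jy\,\dd x-\partial_jx\,\dd y ,
\]
and at $z=0$ the vector $(\partial_jx,\partial_jy)$ is the same for all the branches.

A branch that is not immersed would be a common zero of the $\Omega_j$. Two tangent branches, or any three branches, would give a linear relation among the values of $\Omega_j$ that does not depend on $j$. Lemma \ref{lem:span} excludes all of these. So the curves $P_U(x,y;0,\tau^*)=0$ have only ordinary nodes.

Near each of their points, the nearby curves are discs, pairs of discs or annuli. So the stable limit of the arc $(t,\tau^*)$ has no inner components. By the equality case of Proposition \ref{prop:kappa}, this arc has $\kappa=2\sum k_e$.

\paragraph{Step 3: comparison.}
Make the same base change on the arcs $(t,\tau^*)$ and $(t,0)$. By Step 1 their monodromies are conjugate. By (A1) they have the same vanishing curves, up to a homeomorphism of the marked surface, and the same exponents $k_e$. Inner components are those without marked points, so the arc $(t,0)$ has none. By \eqref{eq:ord} the two arcs have the same $\kappa$. So equality holds in Proposition \ref{prop:kappa} for the original family too.

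Now let $U$ be an ordinary cluster over $D_c$. Its stable limit is connected. It consists of the normalized branches of the limit germ, which are discs, glued at nodes. A node identifies two points with the same $(x,y)$, so it lies over the critical value $c$. Each disc has only one point over $c$, and so carries at most one branch of a node. The limit is therefore one disc, or two discs joined at one node. By the equality case, it maps to a smooth germ or to an ordinary node. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Conclusion}

We have determined when the topological recursion has a limit as branch-points merge, for all degenerations at finite $y$ and for all unpinched collisions at a logarithmic wall. In this range the existence of the limit already implies that the recursion commutes with it. The ordinary node is the only singular germ to which an ordinary cluster can collapse while all correlators stay finite.

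Two cases are not covered: cycles pinched at a pole of $y$, and collisions with poles of $y\,\dd x$ of higher order. In the second case there are convergent families of another kind \cite{ABDKS}, so the criterion must change there.

\appendix

\section{Degenerating curves}\label{app:deg}

Consider a one-parameter family as in section \ref{sec:fam}, with parameter $\sigma$. Mark the fibres of $x$ over $2\gs+3$ fixed points of $K$.

\paragraph{(A1) Stable reduction.}
After a finite base change the marked curves extend to a family $\mathcal C$ of stable curves on which $x$ is a holomorphic map to $\mathbb P^1$ \cite{FP}. The \emph{outer} components of the central fibre are those on which $x$ is not constant. They are the ones that carry marked points, and their normalization is that of the limit plane curve. The other components are \emph{inner}, and satisfy $2g_E-2+n_E>0$.

The nodes have equations $uv=\sigma^{k_e}$, and the monodromy is the product of the $k_e$-th powers of the Dehn twists about the vanishing curves. Such a product determines the curves and the exponents \cite[Ch.~3]{FM}. A mapping class of finite order that fixes the marked points is realized by an automorphism with more than $2\gs+2$ fixed points, and so is trivial \cite[Ch.~7]{FM}.

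\paragraph{(A2) The Bergman kernel.}
Suppose that the span $L$ of the $\A$-cycles is invariant under the monodromy, and let $\gamma_e$ be the vanishing cycles. For $A\in L$, the Picard--Lefschetz formula and the isotropy of $L$ give $\sum k_e(A\cdot\gamma_e)^2=0$. Since $L$ is Lagrangian, it contains every $\gamma_e$. In this situation $B$ extends holomorphically to $\sigma=0$ away from the nodes. Its limit is a symmetric bidifferential on the normalization of the central fibre, whose only singularity is the double pole on the diagonal \cite{Fay,Ya}.

\section{Details of the residue computations}\label{app:res}

\subsection{Formula \eqref{eq:theta11}}

At a soft edge write $y=\sum y_k\zeta^k$ and $\int\Omega_j=\sum_{k\ge1}\varphi_k\zeta^k$. The recursion gives
\[
\w_{1,1}=-\Big(\frac1{16y_1\zeta^4}+\Big(\frac{S_a}{24y_1}-\frac{y_3}{16y_1^2}\Big)\frac1{\zeta^2}+O(1)\Big)\dd\zeta .
\]
The equation $\partial_j\w=\Omega_j$ gives $\varphi_1=-y_1\partial_jx_a$ and $\varphi_3=\frac23\partial_jy_1-y_3\partial_jx_a$. So the residue in \eqref{eq:theta11} is $-\frac1{24}(\partial_j\log y_1-S_a\partial_jx_a)$.

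At a hard edge write $\eta=m+\eta_1\zeta+\cdots$. Only the terms with $|Z|=1$ contribute to $\w_{1,1}$. Summing over the $\rho$-th roots of unity $\vartheta\ne1$, its principal part is
\[
\frac1{\rho\eta_1}\sum_\vartheta\frac{\vartheta}{(1-\vartheta)^3}\,\frac{\dd\zeta}{\zeta^2}=-\frac{\rho^2-1}{24\rho\eta_1}\,\frac{\dd\zeta}{\zeta^2}.
\]
Since $\varphi_1=\rho\,\partial_j\eta_1$, the formula follows.

\subsection{Formula \eqref{eq:Theta}}

Let $R=(S-\{x;z\})\dd z^2$. In the coordinate $\zeta$ one finds $S_a=2\Res_aR/\dd x$. Put $A=x''(a)$ and $C=x'''(a)$. Then
\[
\frac R{\dd x}=\Big(\frac3{2A(z-a)^3}-\frac C{4A^2(z-a)^2}+O\Big(\frac1{z-a}\Big)\Big)\dd z .
\]
With derivatives evaluated at $a$, we also have
\[
\delta x_a=\dot x,\qquad \delta\log A=\frac{\dot x''}A-\frac{C\dot x'}{A^2},\qquad
\Res_a\frac{\dot x'}{x'}\dd\log x'=\frac{\dot x''}A .
\]
It follows that
\[
2\Res_a\frac{\dot x\,R}{\dd x}=S_a\,\delta x_a+\frac12\,\delta\log A+\Res_a\frac{\dot x'}{x'}\dd\log x' .
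\]
Since $(\dd y/\dd\zeta)(a)=y'(a)/\sqrt{A/2}$, this is \eqref{eq:Theta}.

Passing from $(x,y)$ to $(\log(x-w),\eta)$ adds $\frac32\,\dd x_a/(x_a-w)$ both to $\dd\log(\dd y/\dd\zeta)(a)$ and to $S_a\dd x_a$. So it leaves $\theta_a$ unchanged.

\subsection{The residue of $\Theta$ at a wall point}

Let $X=\rho\log(z-b)+\gamma(z)$, and put $\beta=\gamma'(b)/\rho$ and $\varepsilon=z-b$. Then
\[
\frac{\dot X}{X'}=-\dot b+\frac{\delta(\gamma(b))}\rho\,\varepsilon+O(\varepsilon^2),\qquad
\{X;z\}=\frac1{2\varepsilon^2}+\frac\beta\varepsilon+O(1),
\]
\[
\frac{\dot X'}{X'}=\frac{\dot b}\varepsilon-\dot b\beta+O(\varepsilon),\qquad
\frac{X''}{X'}=-\frac1\varepsilon+\beta+O(\varepsilon).
\]
The first term of $\Theta$ has residue $\delta(\gamma(b))/\rho-2\dot b\beta$, and the second has residue $2\dot b\beta$. Their sum is $\delta(\gamma(b))/\rho$.

\end{document}
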